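\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\bbP{\mathbb{P}}
\def\calA{\mathcal{A}}
\def\calE{\mathcal{E}}
\def\calO{\mathcal{O}}
\def\calR{\mathcal{R}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{theo}[Def]{Theorem}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{lemme}[Def]{Lemma}

\title{On exponentials and commutativity in Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $a$ and $b$ be elements of a complex unital Banach algebra. We prove that $ab=ba$ as soon as
$e^{ka+lb}=e^{ka}e^{lb}$ for all coprime integers $k\geq 1$ and $l\neq 0$, and that none of these equations can be omitted.
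This extends a theorem of de Seguins Pazzis, which concerns matrices and uses all of $\Z^2$. \\
We also determine the sets $S\subset\Z^2$ such that the equations $e^{kA+lB}=e^{kA}e^{lB}=e^{lB}e^{kA}$, $(k,l)\in S$,
force two matrices to commute: they are the sets in which every non-zero rational number occurs as a slope $l/k$.
This criterion holds in Banach algebras if a certain series attached to $S$ diverges, but it fails in general, even on Hilbert space.
\end{abstract}

\section{Introduction}

\subsection{Notation and definitions}

\begin{enumerate}[i)]
\item Algebras are complex, associative, unital and non-zero. We write $[x,y]=xy-yx$ and $\ad x:y\mapsto[x,y]$.
\item The \textbf{degree} of an element $x$ of an algebra is $\deg x:=\dim\C[x]$. We call $x$ \textbf{$\Q$-diagonalizable}
if it is annihilated by a non-zero polynomial whose roots are simple and rational.
\item For $S\subset\Z^2$ and $r\in\Q^*=\Q\smallsetminus\{0\}$, we put
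$$h_S(r):=\inf\bigl\{|k|+|l| :\ (k,l)\in S,\ k\neq0,\ l/k=r\bigr\}.$$
The set $S$ is \textbf{complete} if $h_S(r)<\infty$ for every $r\in\Q^*$.
It is \textbf{thick} if it is complete and $\sum_{r\in\Q^*}1/h_S(r)=\infty$.
\end{enumerate}

\subsection{The problem}

Given elements $a,b$ of a Banach algebra and $(k,l)\in\Z^2$, consider the equation
\begin{equation}\label{one}
e^{ka+lb}=e^{ka}e^{lb}
\end{equation}
and its two-sided form
\begin{equation}\label{two}
e^{ka+lb}=e^{ka}e^{lb}=e^{lb}e^{ka}.
\end{equation}
Note that \eqref{two} holds at $(k,l)$ exactly when \eqref{one} holds at both $(k,l)$ and $(-k,-l)$.
Commuting elements satisfy all these equations. How many of them are needed for the converse?

For bounded operators and Banach algebras, Wermuth \cite{Wermuth}, Schmoeger \cite{SchI,SchII} and Paliogiannis \cite{Pal}
deduced $ab=ba$ from $e^ae^b=e^be^a$, or from \eqref{two} at $(1,1)$, under the assumption that certain spectra contain no two distinct points
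congruent modulo $2i\pi$. Brits, Schulz and Tour\'e \cite{BST}, and recently Hassen \cite{Hassen}, compared the spectra of $e^xe^y$ and $e^{x+y}$ as $x$ and $y$
range over a whole algebra, and obtained criteria for that algebra to be commutative.
For a single pair with unrestricted spectra, the results that we know of concern matrices.
Bourgeois \cite{BouI,BouII} studied the points $(k,1)$ in dimension at most $3$.
De Seguins Pazzis \cite[Theorem 1]{dSP} proved that two complex matrices commute if they satisfy \eqref{one} on all of $\Z^2$.
His proof relies on Puiseux expansions of the eigenvalues and on an induction on the size of the matrices.

Some equations are certainly needed. Let $p,q$ be non-zero integers, and put
\begin{equation}\label{example}
A:=\begin{bmatrix}2i\pi q&0\\0&0\end{bmatrix},\qquad B:=\begin{bmatrix}-2i\pi p&1\\0&0\end{bmatrix}.
\end{equation}
Then $AB\neq BA$ and $e^A=e^B=I_2$. If $kq\neq lp$, the matrix $kA+lB$ has two distinct eigenvalues in $2i\pi\Z$, so $e^{kA+lB}=I_2$.
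Thus \eqref{two} holds at all points of $\Z^2$ except the non-zero points of slope $q/p$.
Every slope must therefore be tested. Our main result says that it is enough to test each slope once, at its primitive point,
and that the dimension plays no role.

\begin{theo}\label{main}
Let $a,b$ be elements of a Banach algebra such that $e^{ka+lb}=e^{ka}e^{lb}$ for all coprime integers $k\geq1$ and $l\neq0$.
Then $ab=ba$. If any one of these equations is omitted, the statement becomes false, already in $\Mat_2(\C)$.
\end{theo}

In particular, the result of \cite{dSP} on additive groups of matrices extends as follows.

\begin{cor}
If the exponential of a Banach algebra restricts to a group homomorphism on an additive subgroup $G$, then the elements of $G$ commute pairwise.
\end{cor}

One may next ask whether the primitive points can be replaced by arbitrary multiples.
For matrices and Equation \eqref{two}, they can: example \eqref{example} is the only obstruction.

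\begin{theo}\label{matrices}
Let $n\geq2$ and $S\subset\Z^2$. The following conditions are equivalent:
\begin{enumerate}[i)]
\item any two matrices of $\Mat_n(\C)$ that satisfy \eqref{two} on $S$ commute;
\item $S$ is complete.
\end{enumerate}
\end{theo}

In infinite dimension, the multiples may be large, but not arbitrary.

\begin{theo}\label{banach}
\begin{enumerate}[i)]
\item If two elements of a Banach algebra satisfy \eqref{two} on a thick set, then they commute.
\item There are two non-commuting bounded skew-adjoint operators on a separable Hilbert space that satisfy \eqref{two} on a complete set.
\end{enumerate}
\end{theo}

For instance, one obtains a thick set by multiplying each primitive point $(p,q)$ by $|p|+|q|$.

The positive results all come from a dimension-free variant of the Motzkin--Taussky theorem \cite{MT} on pencils of diagonalizable matrices.
It is purely algebraic, and it generalizes \cite[Proposition 3]{dSP}.
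For elements $a,b$ of an algebra, write $x_r:=a+rb$ for $r\in\Q$, and $x_\infty:=b$.

\begin{prop}\label{key}
Let $a,b$ be elements of an algebra. Assume that $x_r$ is $\Q$-diagonalizable for every $r\in\Q\cup\{\infty\}$, and that
\begin{equation}\label{sum}
\sum_{r\in\Q\cup\{\infty\}}\frac1{\deg x_r}>1.
\end{equation}
Then $ab=ba$.
\end{prop}

The constant $1$ in \eqref{sum} is optimal.

\begin{prop}\label{sharp}
For every $n\geq2$, there are non-commuting bounded self-adjoint operators $a,b$ on a separable Hilbert space such that
$x_r$ is $\Q$-diagonalizable for every $r\in\Q\cup\{\infty\}$, and $\sum_r1/\deg x_r>1-1/n$.
\end{prop}

Two questions are not settled here. We do not know whether \eqref{two} can be replaced by \eqref{one} in Theorem \ref{matrices}
(it can if $S$ contains $(1,1)$, $(1,2)$ and $(2,1)$, by Proposition \ref{core}).
Nor do we describe exactly the sets that work in all Banach algebras: we do not claim that thickness is necessary.

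\vskip 2mm
The argument has three steps.
\begin{itemize}
\item Section \ref{pencils} proves Proposition \ref{key}. A count of zeros replaces the characteristic polynomial,
and Hilbert's irreducibility theorem replaces Puiseux series.
\item Section \ref{three} treats the case where \eqref{one} holds at $(1,1)$, $(1,2)$ and $(2,1)$.
These three equations allow us to subtract locally nilpotent derivations from $\ad a$ and $\ad b$, and to apply Proposition \ref{key} to what remains.
\item Section \ref{proofs} reduces the positive statements to that case.
\end{itemize}
Section \ref{counter} is independent of the others and contains the proofs of Proposition \ref{sharp} and Theorem \ref{banach} ii).

\section{Pencils with a rational spectrum}\label{pencils}

\subsection{Notation}

In this section, $a$ and $b$ belong to an algebra $\calE$ and satisfy the assumptions of Proposition \ref{key}. We put
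$$T(z):=a+zb\in\calE\otimes\C(z),\qquad \widetilde T(w):=wa+b=w\,T(1/w).$$
If $E$ is a complex vector space, an element of $E\otimes\C(z)$ has finitely many non-zero coordinates in a basis of $E$.
Its order at a point is the least order of these coordinates. Poles and values are understood in the same way.

\subsection{Algebraicity of the pencil}

\begin{lemme}\label{algebraic}
The element $T$ is algebraic over $\C(z)$.
\end{lemme}

\begin{proof}
For $m\geq1$, put $\sigma:=m(m+1)/2$ and
$$W(z):=1\wedge T(z)\wedge\dots\wedge T(z)^m\in\bigl(\textstyle\bigwedge^{m+1}\calE\bigr)\otimes\C[z].$$
We have to show that $W=0$ for some $m$. The degree of $W$ is at most $\sigma$.

Let $r\in\Q$, let $P$ be the minimal polynomial of $x_r$, and let $d$ be its degree. Then $z-r$ divides $P(T(z))$ in $\calE[z]$.
For $0\leq j\leq m$, the polynomial
$$Q_j(X):=X^{j-d\lfloor j/d\rfloor}P(X)^{\lfloor j/d\rfloor}$$
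is monic of degree $j$. Hence $W=Q_0(T)\wedge\dots\wedge Q_m(T)$, and the order of $W$ at $r$ is at least
$$\sum_{j=0}^m\lfloor j/d\rfloor\geq\frac{\sigma}{\deg x_r}-(m+1).$$
The same argument for $\widetilde T$ gives this bound, with $r=\infty$, for the order of $w^\sigma W(1/w)$ at $w=0$.

Choose a finite set $J\subset\Q\cup\{\infty\}$ with $\sum_{r\in J}1/\deg x_r>1$. If $W\neq0$, counting the zeros of a non-zero coordinate of $W$ gives
$$\sigma\geq\sigma\sum_{r\in J}\frac1{\deg x_r}-(m+1)|J|.$$
This is false for large $m$.
\end{proof}

For three elements, the same threshold $1/d_1+1/d_2+1/d_3>1$ is familiar from star-shaped Dynkin diagrams and from the algebras studied in \cite{VMS}.

\subsection{Linearity of the eigenvalues}

The next lemma is a form of property L of Motzkin and Taussky.

\begin{lemme}\label{linear}
The minimal polynomial of $T$ over $\C(z)$ is $\prod_{j=1}^m(X-f_j)$, where the $f_j(z)=\alpha_j+\beta_jz$ are distinct and $\alpha_j,\beta_j\in\Q$.
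\end{lemme}

\begin{proof}
Let $\mu(z,X)$ be this minimal polynomial and $m$ its degree. Since $1,T,\dots,T^{m-1}$ are linearly independent over $\C(z)$,
their values at $r$ are linearly independent for all but finitely many $r\in\Q$.
So, with finitely many exceptions, $\mu(r,X)$ is the minimal polynomial of $x_r$, and it has $m$ distinct rational roots.

A rational function that takes rational values at infinitely many rational points lies in $\Q(z)$. Hence $\mu\in\Q(z)[X]$.
By Hilbert's irreducibility theorem \cite[Chapter 9]{Lang}, an irreducible element of $\Q(z)[X]$ remains irreducible over $\Q$ for infinitely many rational values of $z$.
The irreducible factors of $\mu$ therefore have degree $1$, and $\mu=\prod_j(X-f_j)$ with distinct $f_j\in\Q(z)$.

The elements
\begin{equation}\label{proj}
\Pi_j:=\prod_{s\neq j}\frac{T-f_s}{f_j-f_s}
\end{equation}
are non-zero orthogonal idempotents with sum $1$, and $(a+zb)\Pi_j=f_j\Pi_j$.
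Comparing the orders of the two sides of this equality, we see that $f_j$ has no pole in $\C$ and at most a simple pole at infinity. So $f_j$ is affine.
\end{proof}

\subsection{Commutativity}

We finish by showing that the $\Pi_j$ have no poles. This is the strategy of Kato's proof of the Motzkin--Taussky theorem \cite[Chapter II, \S2]{Kato},
which is also used in \cite{dSP}. Here it has to be carried out algebraically.

\begin{proof}[Proof of Proposition \ref{key}]
Fix $j$ and $z_0\in\C$. Put $\lambda:=f_j(z_0)$ and $I:=\{s: f_s(z_0)=\lambda\}$.
If $I=\{j\}$, then $\Pi_j$ is regular at $z_0$ by \eqref{proj}.
Assume that $|I|\geq2$. Then $z_0\in\Q$, and the $\beta_s$ with $s\in I$ are distinct.

Let $\calO\subset\C(z)$ be the ring of functions regular at $z_0$, and put
$$P:=\prod_{s\in I}(X-f_s),\qquad Q:=\prod_{s\notin I}(X-f_s),\qquad \Pi:=\sum_{s\in I}\Pi_s.$$
The resultant of $P$ and $Q$ is a unit of $\calO$, so $uP+vQ=1$ for some $u,v\in\calO[X]$. Thus $\Pi=(vQ)(T)\in\calO[T]$, and the element
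$$N:=(T-\lambda)\Pi=(z-z_0)\sum_{s\in I}\beta_s\Pi_s$$
also lies in $\calO[T]$. Evaluating $P(T)\Pi=0$ at $z_0$ shows that $N(z_0)$ is nilpotent.
But $N(z_0)$ belongs to $\C[x_{z_0}]$, which has no non-zero nilpotent element. Hence $N(z_0)=0$, and $L:=\sum_{s\in I}\beta_s\Pi_s$ is regular at $z_0$. So is
$$\Pi_j=\Pi\prod_{s\in I\smallsetminus\{j\}}\frac{L-\beta_s}{\beta_j-\beta_s}.$$

The same argument, applied at $w=0$ to $\widetilde T(w)=\sum_s(\beta_s+\alpha_sw)\Pi_s(1/w)$, shows that $\Pi_j$ is regular at infinity.
Every $\Pi_j$ is therefore constant. It follows that $a=\sum_j\alpha_j\Pi_j$ and $b=\sum_j\beta_j\Pi_j$, and these elements commute.
\end{proof}

\section{The case where \eqref{one} holds at $(1,1)$, $(1,2)$ and $(2,1)$}\label{three}

\begin{prop}\label{core}
Let $a,b$ be elements of a Banach algebra $\calA$ that satisfy \eqref{one} on a complete set $S$ containing $(1,1)$, $(1,2)$ and $(2,1)$.
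If $S$ is thick, or if $\calA$ is finite-dimensional, then $ab=ba$.
\end{prop}

We keep these assumptions throughout the section. As in \cite{SchI}, we work with inner derivations.
As in \cite[Section 3]{dSP}, we remove nilpotent parts by taking logarithms. Since $a$ and $b$ need not have a Jordan--Chevalley decomposition,
we do so for $\ad a$ and $\ad b$, on a suitable subalgebra.

Let $U$ and $V$ be the automorphisms $y\mapsto e^aye^{-a}$ and $y\mapsto e^bye^{-b}$ of $\calA$.

\begin{lemme}\label{shear}
There is an element $c\in\calA$ such that
$$Ua=a,\quad Ub=b-c,\quad Uc=c,\qquad Va=a+c,\quad Vb=b,\quad Vc=c.$$
\end{lemme}

\begin{proof}
Clearly $Ua=a$ and $Vb=b$. If \eqref{one} holds at $(k,l)$, then $ka+lb$ commutes with $e^{ka}e^{lb}$. This means that $V^l(ka+lb)=U^{-k}(ka+lb)$, that is,
$$k(V^la-a)=l(U^{-k}b-b).$$
The point $(1,1)$ allows us to put $c:=Va-a=U^{-1}b-b$.
The point $(1,2)$ gives $c+Vc=2c$, and the point $(2,1)$ gives $2c=c+U^{-1}c$. So $U$ and $V$ fix $c$, and $Ub=b-c$.
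\end{proof}

Let $\calR$ be the subalgebra generated by $a,b,c$; we do not take its closure.
By Lemma \ref{shear}, $U$ and $V$ restrict to commuting automorphisms of $\calR$.
The operator $U-1$ sends a word in $a,b,c$ to a combination of words with fewer letters $b$, so it is locally nilpotent on $\calR$. The same holds for $V-1$.
The logarithmic series thus defines commuting, locally nilpotent operators
$$\delta:=\log U,\qquad\delta':=\log V$$
on $\calR$. They are derivations. Indeed, the identity $e^{t\delta}(yy')=e^{t\delta}(y)\,e^{t\delta}(y')$ is polynomial in $t$ and true for $t\in\Z$,
so it can be differentiated at $t=0$; likewise for $\delta'$. Moreover,
\begin{equation}\label{delta}
\delta a=0,\quad\delta b=-c,\quad\delta c=0,\qquad\delta'a=c,\quad\delta'b=0,\quad\delta'c=0.
\end{equation}
We consider the following derivations of $\calR$:
$$D:=\frac{\ad a-\delta}{2i\pi},\qquad D':=\frac{\ad b-\delta'}{2i\pi}.$$

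\begin{lemme}\label{diag}
Assume that \eqref{one} holds at $(k,l)$, and put $x:=ka+lb$.
Then $kD+lD'$ is a $\Q$-diagonalizable element of $\End(\calR)$, of degree at most $1+2\|x\|/\pi$.
\end{lemme}

\begin{proof}
On $\calA$, we have $e^{\ad x}=U^kV^l$. The restriction $W$ of this operator to $\calR$ is locally unipotent, and $\log W=k\delta+l\delta'$.

Let $J:=\{j\in\Z:\ \pi|j|\leq\|x\|\}$ and $P(\zeta):=\prod_{j\in J}(\zeta-2i\pi j)$.
Then $e^\zeta-1=g(\zeta)P(\zeta)$, where $g$ is entire and does not vanish on the disc $|\zeta|\leq2\|x\|$.
This disc contains the spectrum of $\ad x$, so $g(\ad x)$ is invertible on $\calA$.
Every $y\in\calR$ is killed by a power of $e^{\ad x}-1$, and hence by a power of $P(\ad x)$. Therefore
$$\calR=\bigoplus_{j\in J}\calR_j,$$
where $\calR_j$ is the largest subspace of $\calR$ on which $\nu_j:=\ad x-2i\pi j$ is locally nilpotent.
On $\calR_j$, we have $W=e^{\nu_j}$, whence $\nu_j=\log W=k\delta+l\delta'$. In other words, $kD+lD'$ acts on $\calR_j$ as the scalar $j$.
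\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
Equation \eqref{one} holds on $S$, and trivially at $(1,0)$ and $(0,1)$.
By Lemma \ref{diag}, the operators $D'$ and $D+rD'$, for $r\in\Q$, are $\Q$-diagonalizable, and there is a constant $C$ such that
$$\deg(D+rD')\leq C\,h_S(r)\qquad(r\in\Q^*).$$
If $S$ is thick, the series \eqref{sum} for the pair $(D,D')$ diverges.
It also diverges if $\calA$ is finite-dimensional, for the degrees are then at most $\dim\calA$.
Proposition \ref{key} gives $DD'=D'D$.

By \eqref{delta},
$$Da=D'b=0,\qquad Db=-D'a=\frac{[a,b]+c}{2i\pi}.$$
Thus $D^2b=-DD'a=-D'Da=0$. As $D$ is diagonalizable, $Db=0$, so $c=-[a,b]$.
The derivations $D$ and $D'$ kill $a$ and $b$, hence also $c$. Using \eqref{delta} again, we get $[a,c]=[b,c]=0$.

Since $[a,b]=-c$ commutes with $a$ and $b$, we have $e^ae^b=e^{a+b}e^{-c/2}$. Equation \eqref{one} at $(1,1)$ then gives $e^{-c/2}=1$.
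On the other hand, a commutator $[a,b]$ that commutes with $a$ is quasinilpotent, by the Kleinecke--Shirokov theorem \cite{Kle,Shi}.
Write $e^{-\zeta/2}-1=\zeta\varphi(\zeta)$, with $\varphi$ entire and $\varphi(0)\neq0$.
Then $\varphi(c)$ is invertible and $c\,\varphi(c)=0$. Hence $c=0$, and $ab=ba$.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{matrices} and \ref{banach} i)}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
The set of coprime pairs $(k,l)$ with $k\geq1$ and $l\neq0$ is complete and contains $(1,1)$, $(1,2)$ and $(2,1)$.
It is thick, because it contains $(1,l)$ for all $l\geq1$. So Proposition \ref{core} applies.
If the pair $(p,q)$ is omitted, the matrices \eqref{example} satisfy all the remaining equations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{matrices} and Theorem \ref{banach} i)]
If $S$ misses the slope $q/p\in\Q^*$, then the matrices \eqref{example}, bordered with zeros, satisfy \eqref{two} on $S$ and do not commute.

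Now let $a,b$ satisfy \eqref{two} on a complete set $S$. For $(k,l)\in S$ and $m\in\Z$,
$$e^{m(ka+lb)}=(e^{ka}e^{lb})^m=e^{mka}e^{mlb}.$$
The set $S$ contains non-zero integer multiples of $(1,1)$, $(1,2)$ and $(2,1)$. Let $M\geq1$ be a common multiple of the three multipliers.
Then $Ma$ and $Mb$ satisfy \eqref{one} on $S\cup\{(1,1),(1,2),(2,1)\}$.
If $S$ is thick or the algebra is finite-dimensional, they commute by Proposition \ref{core}.
\end{proof}

\section{Non-commuting operators whose rational combinations have a finite spectrum}\label{counter}

We shall obtain the operators of Proposition \ref{sharp} as limits of real symmetric matrices of increasing size.
The matrices are specified through the characteristic polynomial of their pencil.
At each stage, the spectrum is made rational in one more direction, and is left unchanged, as a set, in the directions already treated.

We use three published results.
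\begin{itemize}
\item[(A)] (Helton--Vinnikov \cite{HV}, in the form given by Lewis, Parrilo and Ramana \cite{LPR}.)
Let $F(x,y,\lambda)$ be a real form of degree $n$ with $F(0,0,1)=1$, such that $F(x,y,\cdot)$ has only real roots for all $(x,y)\in\R^2$.
Then $F=\det(\lambda I_n-xA-yB)$ for some real symmetric matrices $A,B$.
\item[(B)] (Browning--Heath-Brown \cite[Theorem 1.1]{BHB}.)
A smooth, geometrically integral variety $X\subset\bbP^m$ over $\Q$ with $\dim X\geq(\deg X-1)2^{\deg X}-1$ satisfies the Hasse principle and weak approximation.
\item[(C)] (Wooley \cite{Wooley}.) For every prime $p$, any $s$ rational forms of degree $d$ in more than $(sd^2)^{2^{d-1}}$ variables have a non-trivial common zero over $\Q_p$.
\end{itemize}

\subsection{Rational points with prescribed power sums}

For $t=(t_1,\dots,t_M)$, put $p_s(t):=t_1^s+\dots+t_M^s$.

\begin{lemme}\label{powers}
For every $d\geq1$, there is an integer $M_0(d)$ with the following property.
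Let $M\geq M_0(d)$, and let $\tau\in\R^M$ have distinct coordinates and rational power sums $c_s:=p_s(\tau)$, $1\leq s\leq d$.
Then $\tau$ is a limit of points $t\in\Q^M$ such that $p_s(t)=c_s$ for $1\leq s\leq d$.
\end{lemme}

\begin{proof}
Let $Y\subset\C^M$ be the set of points whose coordinates take at most $d$ distinct values. It is a finite union of linear subspaces.
A Vandermonde determinant shows that $0$ is the only common zero of $p_1,\dots,p_d$ on $Y$. So the closed set
$$\bigl\{[t_0:t]\in\bbP^M(\C):\ t\in Y,\ p_s(t)=c_st_0^s\ \text{for }1\leq s\leq d\bigr\}$$
does not meet the hyperplane $t_0=0$, and it is therefore finite. Let $E$ be the finite set of values of $p_{d+1}(t)/t_0^{d+1}$ on it.

For $M>d$, the map $(p_1,\dots,p_{d+1})$ is a submersion at $\tau$.
Hence there are points $\tau'\in\R^M$, arbitrarily close to $\tau$, with $p_s(\tau')=c_s$ for $s\leq d$ and $c_{d+1}:=p_{d+1}(\tau')\in\Q\smallsetminus E$.
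Fix such a point, and define $X\subset\bbP^M$ by
$$p_s(t)=c_st_0^s\qquad(1\leq s\leq d+1).$$
No point of $X$ has $t\in Y$. So the Jacobian matrix of these equations with respect to $t$ has rank $d+1$ everywhere on $X$, again by Vandermonde.
Thus $X$ is a smooth complete intersection of degree $(d+1)!$ and dimension $M-d-1$.
When this dimension is positive, $X$ is geometrically connected, hence geometrically integral.

Let $M$ be large in terms of $d$. Applying (C) to powers of the equations that all have degree $(d+1)!$, we find that $X(\Q_p)\neq\emptyset$ for every $p$.
Also $[1:\tau']\in X(\R)$. By (B), this real point is a limit of rational points of $X$.
\end{proof}

\subsection{A sequence of hyperbolic forms}

We write $w=(x,y)$, and we denote the unit circle of $\R^2$ by $\mathbb{S}$.
The Chebyshev polynomial $C_q$ is defined by $C_q(\cos\theta)=\cos q\theta$.

\begin{Def}
Let $F\in\Q[x,y,\lambda]$ be a form of degree $n$ with $F(0,0,1)=1$, and let $G\in\Q[x,y]$ be a non-zero form with $0<\deg G<n$.
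The pair $(F,G)$ is \textbf{admissible} if there are $\eta,R>0$ with the following property:
for every $w\in\mathbb{S}$ with $G(w)\neq0$, there are points $R\geq\xi_0>\xi_1>\dots>\xi_n\geq-R$ such that
$$(-1)^sF(w,\xi_s)\geq\eta\,|G(w)|\qquad(0\leq s\leq n).$$
\end{Def}

If $(F,G)$ is admissible, then $F(w,\cdot)$ has $n$ distinct real roots whenever $w\in\R^2$ and $G(w)\neq0$.
By continuity, it has only real roots for every $w\in\R^2$, so (A) applies to $F$.

\begin{lemme}\label{start}
For every $n\geq2$, there is an admissible pair $(F,G)$ with $\deg F=n$, such that $G$ is a product of $n-1$ pairwise non-proportional rational linear forms,
and the roots of $F(w,\cdot)$ are rational whenever $w\in\Z^2$ and $G(w)=0$.
\end{lemme}

\begin{proof}
Let $\ell_j(x,y):=x\cos(2\pi j/n)-y\sin(2\pi j/n)$, and factor $2^{1-n}\operatorname{Re}(x+iy)^n$ as a product $m_1\cdots m_n$ of pairwise non-proportional real linear forms. Put
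$$F:=\prod_{j=1}^n(\lambda-\ell_j)+m_1\cdots m_n.$$
Since $\prod_{j=1}^n\bigl(\lambda-\cos(\theta+2\pi j/n)\bigr)=2^{1-n}\bigl(C_n(\lambda)-\cos n\theta\bigr)$, we have $F(w,\lambda)=2^{1-n}C_n(\lambda)$ for $w\in\mathbb{S}$.
Now replace the $\ell_j$ and $m_j$ by sufficiently close rational forms. The new $F$ satisfies
$(-1)^sF(w,\cos(s\pi/n))\geq2^{-n}$ for $w\in\mathbb{S}$ and $0\leq s\leq n$.
So it forms an admissible pair with $G:=m_1\cdots m_{n-1}$. When $G(w)=0$, the roots of $F(w,\cdot)$ are the numbers $\ell_j(w)$.
\end{proof}

\begin{lemme}\label{step}
Let $(F,G)$ be admissible, with $\deg F=n$. Let $w_*\in\Z^2$ satisfy $G(w_*)\neq0$, and let $m$ be a non-zero rational linear form that vanishes at $w_*$.
Then there are an integer $q\geq2$ and a form $F'$ of degree $qn$ such that:
\begin{enumerate}[i)]
\item $(F',G^qm)$ is admissible;
\item $G$ divides $F'-F^q$;
\item $F'(w_*,\cdot)$ has $qn$ distinct rational roots.
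\end{enumerate}
\end{lemme}

\begin{proof}
We may assume that $\eta$ is rational. Put $u:=n-\deg G\geq1$, and fix $q\geq n$ with $qn\geq M_0(n^2)$.

$\bullet$ \emph{We first raise the degree.} Write $2^{1-q}C_q(X)=\sum_j\gamma_jX^{q-2j}$, so that $\gamma_0=1$, and put
$$H:=\sum_{0\leq j\leq q/2}\gamma_j\,F^{q-2j}(\eta G)^{2j}(x^2+y^2)^{uj}.$$
This is a rational form of degree $qn$, congruent to $F^q$ modulo $G$.
Let $w\in\mathbb{S}$ with $G(w)\neq0$, and put $\phi:=F(w,\cdot)/(\eta|G(w)|)$. Then
$$H(w,\cdot)=2^{1-q}\eta^q|G(w)|^q\,C_q(\phi).$$
Let $\xi'_0$ be the largest point $\leq\xi_0$ at which $\phi=1$. For $1\leq s\leq qn$, let $\xi'_s$ be the largest point $<\xi'_{s-1}$ at which $\phi=\cos(s\pi/q)$.
Since $(-1)^j\phi(\xi_j)\geq1$, the intermediate value theorem shows inductively that these points exist, that $\xi'_0>\xi_1$, and that $\xi'_{jq}\geq\xi_j$ for $1\leq j\leq n$.
They lie in $[-R,R]$ and satisfy
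\begin{equation}\label{alternate}
(-1)^sH(w,\xi'_s)=2^{1-q}\eta^q|G(w)|^q,\qquad|F(w,\xi'_s)|\leq\eta|G(w)|.
\end{equation}

$\bullet$ \emph{We next describe the allowed perturbations.} Put $f:=F(w_*,\cdot)$, and choose a rational linear form $\ell(x,y)$ with $\ell(w_*)=1$.
Since $f$ is monic of degree $n$, every $g\in\Q[\lambda]$ of degree less than $n(q-n+1)$ has a unique expansion
$$g=\sum_{j=n}^q\sum_{k=0}^{n-1}g_{jk}\,f^{q-j}\lambda^k\qquad(g_{jk}\in\Q).$$
Define
$$K_g:=\sum_{j=n}^q\sum_{k=0}^{n-1}g_{jk}\,F^{q-j}\Bigl(\frac{G}{G(w_*)}\Bigr)^{j}\lambda^k\,\ell^{\,ju-k}.$$
This is a rational form of degree $qn$. It is divisible by $G$, and $K_g(w_*,\cdot)=g$. By the inequality in \eqref{alternate},
$$|K_g(w,\xi'_s)|\leq C\max_{j,k}|g_{jk}|\;|G(w)|^q,$$
where $C$ does not depend on $g$, $w$ or $s$. The equality in \eqref{alternate} now shows that $(H+K_g,G^q)$ is admissible for all sufficiently small $g$.

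$\bullet$ \emph{Finally, we move the roots.} By \eqref{alternate} and homogeneity, the monic polynomial $H(w_*,\cdot)\in\Q[\lambda]$ has $qn$ distinct real roots.
Their power sums are rational. By Lemma \ref{powers}, they can be approximated as closely as we wish by distinct rational numbers $t_1,\dots,t_{qn}$ with the same first $n^2$ power sums.
Then
$$g:=\prod_{s=1}^{qn}(\lambda-t_s)-H(w_*,\lambda)$$
is as small as we wish, and by Newton's identities its degree is less than $qn-n^2$.
The form $F':=H+K_g$ satisfies ii) and iii), and $(F',G^q)$ is admissible.
Since $m$ is bounded on $\mathbb{S}$ and $\deg(G^qm)=qn-qu+1<qn$, condition i) holds as well.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $(F_{n-1},G_{n-1})$ be the pair given by Lemma \ref{start}.
Choose a sequence $w_j=(k_j,l_j)$, $j\geq1$, of non-zero integer vectors, exactly one on each rational line through the origin, such that $w_1,\dots,w_{n-1}$ are zeros of $G_{n-1}$.
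Applying Lemma \ref{step} to $w_n,w_{n+1},\dots$ in turn, we get admissible pairs $(F_N,G_N)$, $N\geq n-1$, where $G_N$ vanishes exactly on the lines through $w_1,\dots,w_N$.

By Lemma \ref{step} ii), the set $\Lambda_j$ of roots of $F_N(w_j,\cdot)$ does not depend on $N\geq\max(j,n-1)$.
It is a subset of $\Q$. We have $|\Lambda_j|\leq n$ for $j<n$, whereas $|\Lambda_j|=\deg F_j$ for $j\geq n$, and this tends to infinity.

By (A), $F_N=\det(\lambda I-xA_N-yB_N)$ with $A_N$ and $B_N$ real symmetric.
For each $j$, the spectrum of $k_jA_N+l_jB_N$ is $\Lambda_j$ for all large $N$.
Taking $j=1$ and $j=2$, we see that $(A_N)$ and $(B_N)$ are bounded in operator norm.
Let $a$ and $b$ be their classes in the $C^*$-algebra of bounded sequences in $\prod_N\Mat_{\deg F_N}(\C)$ modulo the sequences that tend to $0$.
These elements are self-adjoint, and for every polynomial $P$,
$$\|P(k_ja+l_jb)\|=\max_{\lambda\in\Lambda_j}|P(\lambda)|.$$
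So $k_ja+l_jb$ is $\Q$-diagonalizable, of degree $|\Lambda_j|$. In particular, $\sum_r1/\deg x_r>(n-1)/n$.

If $a$ and $b$ commuted, they would generate a finite-dimensional algebra, since both have finite degree. The numbers $|\Lambda_j|$ would then be bounded, which they are not.
Hence $ab\neq ba$. It remains to represent the separable $C^*$-algebra generated by $1$, $a$ and $b$ faithfully on a separable Hilbert space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{banach} ii)]
Take $a,b$ as in Proposition \ref{sharp}, and put $a':=2i\pi a$ and $b':=2i\pi b$.
Given non-zero integers $p$ and $q$, let $M\geq1$ be a common denominator for the spectra of $a$, $b$ and $pa+qb$. Then
$$e^{Mpa'}=e^{Mqb'}=e^{Mpa'+Mqb'}=1,$$
so $a'$ and $b'$ satisfy \eqref{two} at $(Mp,Mq)$. These points form a complete set, and $a'b'\neq b'a'$.
\end{proof}

\end{document}
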